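\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ess}{\mathrm{ess}}

\title{Birational Non-invariance of Orbifold Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

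\begin{document}

\begin{abstract}
Campana asked whether the orbifold bases of the neat models of a fibration are birationally equivalent. We show that they need not be, even for the core of a projective threefold, and that passing to higher models does not help. We also construct a non-special threefold none of whose smooth models has a dominant orbifold morphism to a smooth orbifold of general type. For fibrations of general type over a surface, we prove that the class of the orbifold base stabilizes exactly when some model of the fibration is an orbifold morphism. Finally, we give a counterexample to the conjectured formula for the Kobayashi pseudodistance in terms of the orbifold base of the core.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the geometry of a fibration is carried by its multiple fibers. Campana \cite{Ca04,Ca11} records them in a boundary divisor on the target, and calls the resulting pair the \emph{orbifold base}. His classification theory rests on this construction. A variety is \emph{special} if it has no fibration whose orbifold base is of general type on all models. Every variety has a canonical fibration, the \emph{core}, with special fibers and with orbifold base of general type or a point. The core is analyzed in turn by repeatedly taking Iitaka fibrations and rational quotients of orbifold bases.

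All of these fibrations are defined only up to birational equivalence. One would therefore like their orbifold bases to be defined up to birational equivalence of orbifolds. Campana introduced such an equivalence relation, singled out a class of well-behaved fibrations, and asked the following.

\begin{question}[{\cite[Question 3.12]{Ca11}}]
Do birationally equivalent, strictly neat fibrations have birationally equivalent orbifold bases?
\end{question}

He proved that the two bases have the same Kodaira dimension. The question is raised again for the rational quotient in \cite{CaSurvey}, and a related one, about smooth models of a singular orbifold, appears in \cite[\S 9]{AC}. Abramovich \cite{Ab} avoids the choice of a model by using all models at once, through his constellations and firmaments. Campana suggests in \cite[\S 2.1]{Ca11} that the difference between the two approaches is inessential. Recently, Bartsch, Javanpeykar and Rousseau \cite{BJR} proved a finiteness theorem for maps of general type, noting that a formulation with orbifolds as targets is more delicate once the target has dimension at least two.

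We answer the question negatively and show that the difference is essential. When the base is a surface, we then identify the obstruction.

\subsection{Our results}
We begin with Campana's definitions.

\begin{definition}
An \emph{orbifold} $(V,\Delta)$ consists of a proper normal $\Q$-factorial variety $V$ and a divisor $\Delta=\sum_C(1-1/m_\Delta(C))\,C$, with $m_\Delta(C)\in\Q_{\ge1}\cup\{\infty\}$. It is \emph{smooth} if $V$ is smooth and $\Delta$ has simple normal crossings support. A smooth orbifold is of \emph{general type} if $\dim V>0$ and $K_V+\Delta$ is big.

A dominant morphism $g:V'\to V$ is an \emph{orbifold morphism} $(V',\Delta')\to(V,\Delta)$ if
\[
m_{\Delta'}(E)\cdot\ord_E(g^*C)\ge m_\Delta(C)
\]
for all prime divisors $E\subset V'$ and $C\subset V$ with $\ord_E(g^*C)>0$. It is \emph{elementary} if, in addition, $g$ is birational and $g_*\Delta'=\Delta$.
\end{definition}

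Two smooth orbifolds are \emph{birationally equivalent} if they are joined by a zigzag of elementary morphisms of smooth orbifolds. If singular orbifolds are allowed in the zigzag, we call them \emph{weakly equivalent}. The first relation is the one in \cite[\S 3.4]{CaSurvey}, and the second is the one in \cite[\S 2.3]{Ca11}.

Let $f:(X,\Delta_X)\to Y$ be a fibration from a smooth orbifold. Its orbifold base $(Y,\Delta_f)$ gives a prime divisor $D$ the multiplicity
\[
\min\{m_{\Delta_X}(F)\cdot\ord_F(f^*D)\mid F\subset X\text{ a prime divisor with } f(F)=D\}.
\]
A \emph{modification} of $f$ is a fibration $f':(X',\Delta')\to Y'$ with an elementary morphism $(X',\Delta')\to(X,\Delta_X)$ and a compatible birational morphism $Y'\to Y$. A fibration is \emph{neat} if some elementary morphism from its source to a smooth orbifold contracts all divisors whose image in the base has codimension at least two. Every fibration has neat modifications, and also strictly neat ones \cite[\S 3]{Ca11}. The distinction will not matter, because our main theorem applies to all sufficiently high modifications.

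\begin{theorem}\label{thm:main}
Let $n>p\ge2$. There is a smooth projective variety $X$ of dimension $n$ and a fibration $f:X\to Y$ with $\dim Y=p$ such that:
\begin{enumerate}
\item $f$ is both the core and the Iitaka fibration of $X$.
\item For every $k$, there is a modification $f_k:X_k\to Y_k$ of $f$ with the following property. If $f'$ is any modification of $f_k$, then every orbifold weakly equivalent to the orbifold base of $f'$ has Picard number at least $k$.
\end{enumerate}
In particular, the orbifold bases of the strictly neat modifications of $f$ lie in infinitely many classes, for either equivalence relation.
\end{theorem}

The same happens for rational quotients (Example \ref{ex:rational}). The reason can be read off from a set of lattice points. Given local parameters $x,y$ along a codimension two subvariety of $Y$, consider the pairs $(a,b)$ for which the monomial valuation with $v(x)=a$ and $v(y)=b$ extends to a $\Z$-valued divisorial valuation of $\C(X)$. In our examples these are the solid points below.

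\begin{center}
\begin{tikzpicture}[scale=0.75]
\draw[->] (0,0)--(9,0) node[right]{$D=\{x=0\}$};
\foreach \j in {1,2,3}{\draw[gray] (0,0)--(\j,1) node[above,black]{\small $E_{\j}$};}
\foreach \a in {0,...,8}{\foreach \b in {1,2,3}{\fill (\a,\b) circle (2.3pt);}}
\foreach \a in {0,2,...,8}{\fill (\a,0) circle (2.3pt);}
\foreach \a in {1,3,...,7}{\draw[fill=white] (\a,0) circle (2.3pt);}
\end{tikzpicture}
\end{center}

The divisors $E_j$ given by the rays through $(j,1)$ have multiplicity one, but these rays converge to the ray of a divisor $D$ of multiplicity two. We show that once $E_1,\dots,E_k$ have been extracted, no zigzag can contract any of them.

Such sets of lattice points go back to Abramovich's firmaments \cite{Ab}. For Deligne--Mumford stacks, Schmitt \cite{Sch} uses them to classify toric orbifolds birationally. Feusi and Molcho \cite{FM} identify them with the unique minimal objects in birational classes of toroidal compactifications. We use both techniques, integral points and minimal objects, for Campana's relation.

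It is well known that a fibration need not be an orbifold morphism to its orbifold base. Campana corrects this by putting multiplicities on exceptional divisors over $X$, but rational points and entire curves of $X$ need not respect those multiplicities. Our second result shows that a boundary on the source cannot be avoided, whichever model and target are chosen.

\begin{theorem}\label{thm:threefold}
Put $h=1+x^8+y^8$, and let $X_\alpha$ be a smooth projective model of the threefold
\[
h\,w^2=h^2+h\,z^2+(x^2-\alpha)\,z^4 .
\]
For all but finitely many $\alpha\in\C$, the variety $X_\alpha$ is not special, and no smooth projective variety birational to it has a dominant orbifold morphism to a smooth projective orbifold of general type.
\end{theorem}

Thus one cannot deduce the expected degeneracy of rational points or entire curves on $X_\alpha$ from the orbifold conjectures of Lang type by composing with an orbifold morphism. The theorem does not contradict those conjectures.

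Over surfaces, the two phenomena are closely linked. Say that $f:X\to Y$ has \emph{eventually constant base} if there is a model $Y_1$ of $Y$ such that all smooth orbifold bases $(Y',\Delta_f)$ with $Y'$ dominating $Y_1$ are birationally equivalent.

\begin{theorem}\label{thm:surfaces}
Let $f:X\to Y$ be a fibration over a surface. Assume that $f$ is of general type or that $\kappa(Y)\ge0$. Then $f$ has eventually constant base if and only if some birational model $X'\to Y'$ of $f$ is an orbifold morphism $(X',0)\to(Y',\Delta_f)$ of smooth orbifolds. Otherwise, the least Picard number in the birational class of $(Y',\Delta_f)$ tends to infinity as $Y'$ runs through higher and higher models.
\end{theorem}

This covers every core with two-dimensional base. For quotients of products, Theorem \ref{thm:lattice} makes the criterion explicit in terms of sublattices of $\Z^2$. In the last section we show that the orbifold base of the core does not compute the Kobayashi pseudodistance either (Theorem \ref{thm:kobayashi}).

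\subsection{Organization of the paper}
Section \ref{sec:contact} expresses orbifold bases and orbifold morphisms through valuations, and computes them for a family of genus one curves. Section \ref{sec:solution} proves Theorem \ref{thm:main}, and Section \ref{sec:threefold} proves Theorem \ref{thm:threefold}. In Section \ref{sec:surfaces} we construct minimal orbifold surfaces and deduce Theorem \ref{thm:surfaces}. Section \ref{sec:kobayashi} treats the Kobayashi pseudodistance.

\subsection{Conventions}
\begin{itemize}
\item We work over $\C$. A fibration is a surjective morphism of smooth projective varieties with connected fibers. A variety without a specified boundary has boundary zero.
\item The intermediate terms of a zigzag may be algebraic spaces, that is, Moishezon spaces. This covers Campana's analytic setting.
\item A \emph{divisor over} a function field $K$ is a prime divisor $E$ on a normal model of $K$, identified with its valuation $\ord_E$. For a $\Q$-Cartier divisor $C$ on a proper model of a subfield of $K$, we write $\ord_E(C)$ for the coefficient of $E$ in the pullback of $C$.
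\item Up to scaling, divisorial valuations are the discrete valuations whose residue field has transcendence degree one less than that of $K$ \cite[Lemma 2.45]{KM}. Hence Gauss extensions, extensions to finite field extensions, and nontrivial restrictions of divisorial valuations are divisorial.
\item Numbers in \cite{Ca11} and \cite{CaSurvey} refer to the arXiv versions.
\end{itemize}

\section{From fibrations to contact orders}\label{sec:contact}

In this section $X$ is a smooth projective variety and $f:X\dashrightarrow Y$ is a dominant map. We put $K=\C(Y)\subset\C(X)$.

\begin{definition}
For a divisor $E$ over $K$, let $m_f(E)$ be the least integer $t\ge1$ such that $\ord_F|_K=t\cdot\ord_E$ for some divisor $F$ over $\C(X)$.
\end{definition}

The function $m_f$ depends only on the field extension. It is the constellation of $f$ in the sense of \cite{Ab}. The next lemma is standard.

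\begin{lemma}\label{lem:valuative}
\begin{enumerate}
\item If $f$ is a morphism and $Y$ is smooth and projective, then each prime divisor $D\subset Y$ has multiplicity $m_f(D)$ in $\Delta_f$.
\item Let $(Z,\Delta)$ be a smooth orbifold and $g:X\to Z$ a dominant morphism with $\C(Z)\subset K$. Then $g$ is an orbifold morphism if and only if
\[
m_f(E)\cdot\ord_E(C)\ge m_\Delta(C)
\]
for every divisor $E$ over $K$ and every prime divisor $C\subset Z$ with $\ord_E(C)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sum t_iF_i$ be an effective divisor on $X$, and let $F$ be a divisor over $\C(X)$. Since $X$ is smooth, the $\ord_F(F_i)$ are nonnegative integers. So $\ord_F(\sum t_iF_i)\ge t_j$ whenever $F_j$ contains the center of $F$.

For (1), apply this to $f^*D$. If $\ord_F|_K=t\cdot\ord_D$, then the center of $F$ dominates $D$, and so does any component $F_j$ of $f^*D$ containing it. Hence $t\ge t_j$, and the minimum defining $m_f(D)$ is attained on $X$.

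For (2), apply it to $g^*C$. We find that $g$ is an orbifold morphism if and only if $\ord_F(C)\ge m_\Delta(C)$ for all $F$ over $\C(X)$ and all $C$ with $\ord_F(C)>0$. For such $F$ we have $\ord_F|_K=t\cdot\ord_E$ for some $E$, and $\ord_F(C)=t\cdot\ord_E(C)$. Now minimize over $t$.
\end{proof}

We therefore write $\Delta_f=\sum(1-1/m_f(D))D$ on every smooth projective model of $K$. The map $f$ is of \emph{general type} if $\dim Y>0$ and $K_{Y'}+\Delta_f$ is big on every such model $Y'$.

For a smooth orbifold of dimension $r$, put $R(Z,\Delta)=\bigoplus_N H^0(Z,NK_Z+\lfloor N\Delta\rfloor)$, viewed as a ring of rational pluricanonical forms. We use two known facts.
\begin{itemize}
\item[(F1)] A dominant orbifold morphism $(W,0)\to(Z,\Delta)$, with $W$ smooth but not necessarily proper, pulls $R(Z,\Delta)_N$ back to regular sections of $(\Omega^r_W)^{\otimes N}$. Elementary morphisms of smooth orbifolds preserve $R$. See \cite[\S 2.4]{Ca11}.
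\item[(F2)] Let $R_f$ be the ring of rational pluricanonical forms of $K$ whose pullback to $X$ is regular. Then $R_f\subset R(Y',\Delta_f)$ for every smooth projective model $Y'$. Equality holds for a neat model with smooth orbifold base, and hence for all higher models. See \cite{Ca04} or \cite[\S 2.4]{BJR}.
\end{itemize}

Our main examples come from the quartic curves of classical descent by a $2$-isogeny. Elliptic threefolds in which multiple fibers meet degenerate fibers were used by Bogomolov and Tschinkel \cite{BT} to separate special from weakly special varieties.

Let $h,\lambda\in K^\times$ with $4\lambda\ne1$, and consider the equation
\begin{equation}\label{eq:quartic}
w^2=h+z^2+\frac{\lambda}{h}\,z^4 .
\end{equation}
The right side has four distinct roots, so \eqref{eq:quartic} defines a geometrically integral curve of genus one over $K$.

\begin{proposition}\label{prop:quartic}
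Suppose that $\C(X)=K(z,w)$ is given by \eqref{eq:quartic}, and let $E$ be a divisor over $K$.
\begin{enumerate}
\item If $\ord_Eh$ is even, or if $\ord_E\lambda>0$, then $m_f(E)=1$.
\item If $\ord_Eh$ is odd and $\ord_E\lambda=0$, then $m_f(E)=2$. Moreover, $t$ is even whenever $\ord_F|_K=t\cdot\ord_E$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equation is preserved by $(h,z,w)\mapsto(c^2h,cz,cw)$ for $c\in K^\times$. So we may assume that $\ord_Eh\in\{0,1\}$. Let $\pi\in K$ satisfy $\ord_E\pi=1$.

(1) If $\ord_Eh=0$, take the Gauss extension of $\ord_E$ to $K(z)$ in the variable $z/\pi^l$, with $l$ large. If $\ord_Eh=1$ and $\ord_E\lambda>0$, take the Gauss extension in the variable $z$. In both cases the value group is $\Z$ and the right side of \eqref{eq:quartic} has value zero. The valuation is therefore unramified in $K(z,w)$, and $m_f(E)=1$.

(2) Suppose that $\ord_F|_K=t\cdot\ord_E$ with $t$ odd, and put $s=\ord_Fz$. The three terms on the right have orders $t$, $2s$ and $4s-t$. These form an arithmetic progression with nonzero difference, so the order of the sum is $t$ or $4s-t$. Both are odd, whereas $\ord_F(w^2)$ is even. Hence $t$ is even. Any Gauss extension has ramification index at most two in $K(z,w)$, so $m_f(E)=2$.
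\end{proof}

\section{Solution of Campana's problem}\label{sec:solution}

\subsection{Divisors that cannot be contracted}
Let $Y$ be a smooth projective variety, $D\subset Y$ a smooth prime divisor, and $P$ a smooth prime divisor of $D$. Choose regular parameters $x,y$ of the two-dimensional local ring $\OO_{Y,P}$ with $D=\{x=0\}$. For $j\ge1$, let $E_j$ be the divisor given by the monomial valuation
\[
\ord_{E_j}x=j,\qquad \ord_{E_j}y=1 .
\]
Thus $E_1$ is obtained by blowing up $P$, and $E_{j+1}$ by blowing up the intersection of $E_j$ with the strict transform of $D$.

\begin{proposition}\label{prop:rigid}
Assume that $Y$ embeds in an abelian variety. Let $(V,\Delta)$ be an orbifold with $\C(V)=\C(Y)$ on which $D,E_1,\dots,E_k$ are divisors, with
\[
m_\Delta(D)>1,\qquad m_\Delta(E_1)=\dots=m_\Delta(E_k)=1 .
\]
Then every orbifold weakly equivalent to $(V,\Delta)$ has Picard number at least $k$.
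\end{proposition}

The proof combines a global lemma with a local one.

\begin{lemma}\label{lem:albanese}
If $Y$ embeds in an abelian variety $A$, then every birational map $V\dashrightarrow Y$ from a proper normal $\Q$-factorial $V$ is a morphism.
\end{lemma}

\begin{proof}
Choose a smooth projective $W$ with birational morphisms $\pi:W\to V$ and $\sigma:W\to Y$ resolving the map. Let $L\in\Pic^0(A)$ and write $\sigma^*L=\OO(G)$. The divisor $G-\pi^*\pi_*G$ is $\pi$-exceptional and numerically $\pi$-trivial. It vanishes by the negativity lemma \cite[Lemma 3.39]{KM}, so a power of $\sigma^*L$ is pulled back from $V$.

Let $\Gamma$ be the normalization of a curve contracted by $\pi$. The image of $\Pic^0(A)\to\Pic^0(\Gamma)$ is an abelian variety consisting of torsion points, so it is zero. Hence $\Gamma\to A$ is constant. The fibers of $\pi$ are connected, so $\sigma$ contracts them and factors through the normal space $V$.
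\end{proof}

\begin{lemma}\label{lem:local}
Let $V\to\Spec\OO_{Y,P}$ be proper and birational, with $V$ normal and $\Q$-factorial. Give each prime divisor $C$ of $V$ a multiplicity $m(C)\ge1$, with $m(D)>1$. Suppose that each of $E_1,\dots,E_k$ which is not a divisor on $V$ satisfies
\[
\ord_{E_j}(C)\ge m(C)\quad\text{for all $C$ containing the center of $E_j$.}
\]
Then all of $E_1,\dots,E_k$ are divisors on $V$.
\end{lemma}

\begin{proof}
Step 1 (Show that $E_1$ is a divisor on $V$): Suppose not. Then its center is a closed point $q$, whose residue field is finite over $\C(P)$. Write $\dv(x)=\sum a_CC$ on $V$, with integers $a_C\ge0$. We have
\[
1=\ord_{E_1}x=\sum_{C\ni q}a_C\ord_{E_1}(C)\ge\sum_{C\ni q}a_C\,m(C).
\]
So exactly one component $C_x$ of $\dv(x)$ passes through $q$, it has coefficient one, and $m(C_x)=1$. The same holds for $y$, with a component $C_y$.

Since $m(D)>1$, we have $C_x\ne D$. So $C_x$ is exceptional over $\Spec\OO_{Y,P}$. Then $y$ vanishes on $C_x$, which gives $C_x=C_y$. By normality, $x/y$ is a unit at $q$, and its restriction to $E_1$ is algebraic over $\C(P)$. This is absurd, because the function field of $E_1$ is the transcendental extension $\C(P)(x/y)$.

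Step 2 (Induction): Let $Y_1$ be the blowup of the closed point of $\Spec\OO_{Y,P}$, and let $W$ be the closure of the graph of $V\dashrightarrow Y_1$. A curve in a fiber of $W\to V$ would dominate $E_1$. Since $W\to Y_1$ is an isomorphism over the generic point of $E_1$, the center of $E_1$ on $V$ would then be a point. So $W\to V$ is finite and birational, hence an isomorphism, and $V$ maps to $Y_1$.

Now localize $Y_1$ at the point where $E_1$ meets the strict transform of $D$. The new parameters are $x/y$ and $y$, and $E_{j+1}$ has weights $(j,1)$ with respect to them. We conclude by induction on $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
A zigzag identifies the function fields of its terms with $\C(Y)$. By Lemma \ref{lem:albanese}, all terms map to $Y$. In particular, $D$ is a divisor on each of them, always with the same multiplicity.

We claim that the hypothesis on $E_1,\dots,E_k$ passes along the zigzag. Let $g:(V',\Delta')\to(V'',\Delta'')$ be elementary. If the hypothesis holds on $V''$, then it holds on $V'$, since $g_*\Delta'=\Delta''$.

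Suppose that it holds on $V'$. As $m_{\Delta'}(E_j)=1$, the definition of an orbifold morphism gives $\ord_{E_j}(C)\ge m_{\Delta''}(C)$ for every $C\subset V''$ containing the center of $E_j$. By Lemma \ref{lem:local}, all the $E_j$ are divisors on $V''$. They have multiplicity one there, again since $g_*\Delta'=\Delta''$. This proves the claim.

Every term of the zigzag thus contains $k$ prime divisors exceptional over $Y$. Their numerical classes are linearly independent by the negativity lemma.
\end{proof}

\subsection{Construction of the fibrations}
From now on in this section, $Y$ is a product of $p\ge2$ curves of genus two. Let $H$ be very ample, take $D\in|2H|$ smooth and irreducible, and choose $P,x,y$ as above.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $h$ with $\dv(h)=D-2H$, and put $\lambda=y$. Let $X^\circ\to Y$ be a fibration whose generic fiber is the curve \eqref{eq:quartic}. Let $X$ be the product of $X^\circ$ with an abelian variety of dimension $n-p-1$, and let $f:X\to Y$ be the projection.

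The general fibers of $f$ are abelian varieties, hence special, and $Y$ is of general type. So $f$ is the core, by its characterization in \cite{Ca04}. Kodaira dimension is additive over a base of general type \cite{Vi}, so $\kappa(X)=p$. Pluricanonical maps contract the general fibers of $f$, and it follows that $f$ is the Iitaka fibration.

By Lemma \ref{lem:valuative}(1), the abelian factor does not affect $m_f$. Proposition \ref{prop:quartic} gives
\[
m_f(D)=2,\qquad m_f(E_j)=1\quad(j\ge1).
\]
Let $Y_k\to Y$ be the sequence of blowups extracting $E_1,\dots,E_k$. Let $X_k\to X$ be a birational morphism from a smooth projective variety which maps to $Y_k$, and call this map $f_k$. By Lemma \ref{lem:valuative}(1), there are prime divisors $F_j\subset X_k$ dominating $E_j$ with coefficient one in $f_k^*E_j$, for $j\le k$.

Let $f':(X',\Delta')\to Y'$ be a modification of $f_k$. The strict transform of $F_j$ has multiplicity one in $\Delta'$, so $E_j$ has multiplicity one in $\Delta_{f'}$. The multiplicity of $D$ is at least $m_f(D)=2$. Proposition \ref{prop:rigid} now gives (2).

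Finally, suppose we are given finitely many strictly neat modifications of $f$. Take $k$ larger than the Picard numbers of their bases. A strictly neat modification of $f_k$ then has an orbifold base which is not weakly equivalent to any of them.
\end{proof}

\begin{remark}
One can also define orbifold bases with greatest common divisors in place of minima, and orbifold morphisms with divisibility in place of inequality. The theorem holds in that setting with the same proof, by the last assertion of Proposition \ref{prop:quartic}(2).
\end{remark}

\begin{example}\label{ex:rational}
If the source may carry a boundary, there is a simpler example. Let $X$ be the blowup of $Y\times\PP^1$ along $P\times\{0\}$, and let $\widetilde D$ be the strict transform of $D\times\PP^1$. The projection $f:(X,\frac12\widetilde D)\to Y$ has general fiber $\PP^1$ with empty boundary, and $Y$ is of general type. So $f$ is the rational quotient.

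Let $F_1$ be the exceptional divisor of $X$, and put $F_j=E_j\times\PP^1$ for $j\ge2$. Then $\ord_{F_j}$ restricts to $\ord_{E_j}$ for all $j$, and $\ord_{F_j}(\widetilde D)=j$ for $j\ge2$. Take a log resolution $X_k\to X$ which maps to $Y_k$ and contains $F_1,\dots,F_k$. Give $F_1,\dots,F_k$ multiplicity one. Give $\widetilde D$ and the remaining divisors exceptional over $X$ multiplicity two. Then $X_k\to X$ is elementary.

On the orbifold base of any further modification, $E_1,\dots,E_k$ have multiplicity one and $D$ has multiplicity two. So part (2) of Theorem \ref{thm:main} holds for this $f$ as well.
\end{example}

\section{A non-special threefold with no orbifold quotient of general type}\label{sec:threefold}

We now prove Theorem \ref{thm:threefold}. Here $K=\C(x,y)=\C(\PP^2)$, the curve $D\subset\PP^2$ is the smooth octic $h=0$, and $f:X_\alpha\dashrightarrow\PP^2$ is given by \eqref{eq:quartic} with $\lambda=x^2-\alpha$. By Proposition \ref{prop:quartic}:
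\begin{itemize}
\item $m_f(D)=2$, and $m_f(C)=1$ for every other curve $C\subset\PP^2$.
\item $m_f(E)=1$ for every divisor $E$ centered at a point of the affine plane where $x^2=\alpha$.
\end{itemize}

Let $S\subset\PP^3$ be the smooth surface $u^8=h$. It is a cyclic cover of $\PP^2$, totally ramified over $D$ and unramified elsewhere. We need two results from the literature.
\begin{itemize}
\item[(F3)] A smooth surface in $\PP^3$ has no nonzero symmetric differentials of positive degree \cite{Sa}.
\item[(F4)] A smooth variety has only finitely many dominant rational maps of general type, up to birational equivalence of the target \cite[Theorem A]{BJR}.
\end{itemize}

By (F4), there are only finitely many subfields $K'\subset K$ of finite index for which $K'\subset\C(S)$ defines a map of general type. For each of them, fix a smooth projective model $Z_0$ containing a curve $\Gamma$ with $\ord_D|_{K'}=t\cdot\ord_\Gamma$. Let $\varphi_0:\PP^2\dashrightarrow Z_0$ be the induced map.

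\begin{definition}
A point $q\in D$ is \emph{admissible} if the following hold for each of these subfields: $\varphi_0$ is defined at $q$, the curve $\Gamma$ is smooth at $\varphi_0(q)$, the map $D\to\Gamma$ is \'etale at $q$, and $\varphi_0^*\Gamma=tD$ near $q$.
\end{definition}

This notion does not involve $\alpha$, and almost all points of $D$ are admissible. So for all but finitely many $\alpha$, the two lines $x^2=\alpha$ meet $D$ in sixteen distinct admissible points. We fix such an $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
The divisor $K_{\PP^2}+\frac12D$ is ample. Under a point blowup, the analogous divisor formed with the strict transform of $D$ is the pullback plus a positive multiple of the exceptional curve. So $K_{Y'}+\Delta_f$ is big on every smooth model dominating $\PP^2$, and by pushforward on every smooth model. Hence $f$ is of general type and $X_\alpha$ is not special.

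Suppose that $g:X'\to(Z,\Delta)$ is a dominant orbifold morphism, with $X'$ birational to $X_\alpha$ and $(Z,\Delta)$ smooth of general type. Put $r=\dim Z$. After blowing up $X'$, we may assume that $f:X'\to\PP^2$ is a morphism. Choose $N$ such that $N(K_Z+\Delta)$ is integral and defines a birational map, and fix $0\ne\omega\in R(Z,\Delta)_N$.

Step 1 (Show that $\C(Z)\subset K$): A general fiber of $f$ is an elliptic curve with trivial normal bundle. The restriction of $(\Omega^r_{X'})^{\otimes N}$ to it is an iterated extension of trivial line bundles, so its nonzero sections vanish nowhere. By (F1), this applies to $g^*\omega$. Hence, for every $\omega'\in R(Z,\Delta)_N$, the function $\omega'/\omega$ is regular on a general fiber, and so constant there. These functions generate $\C(Z)$. We obtain a map $\varphi:\PP^2\dashrightarrow Z$, and Lemma \ref{lem:valuative}(2) gives
\begin{equation}\label{eq:contact}
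m_f(E)\cdot\ord_E(B)\ge m_\Delta(B)
\end{equation}
for all divisors $E$ over $K$ and all prime divisors $B\subset Z$ with $\ord_E(B)>0$.

Step 2 (Show that $\C(Z)$ is on our list): The ramification index of $S\to\PP^2$ over a curve $C$ is at least $m_f(C)$. By \eqref{eq:contact}, the map $S\dashrightarrow(Z,\Delta)$ is an orbifold morphism away from finitely many points. By (F1) and Hartogs' theorem, all forms in $R(Z,\Delta)$ pull back to regular tensors on $S$.

For $r=1$ this contradicts (F3). So $r=2$, and $S\dashrightarrow Z$ is of general type by (F2). Let $Z_0,\Gamma,t,\varphi_0$ be the data attached to $K'=\C(Z)$.

Step 3 (Bound the curves contracted by $\varphi$): Let $C\subset\PP^2$ be a curve. Choose local parameters $s_1,s_2$ at a general point of its center on $Z$, with $\Delta$ locally supported on $s_1s_2=0$. If the center is a curve, take $s_1$ to be its equation. Let $m_1,m_2$ be the multiplicities in $\Delta$ of the two coordinate curves. Then $\omega$ is a regular multiple of
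\[
s_1^{N/m_1}s_2^{N/m_2}\Bigl(\frac{ds_1}{s_1}\wedge\frac{ds_2}{s_2}\Bigr)^{\otimes N}.
\]
The pullback of the logarithmic $2$-form has at most a simple pole along $C$. Therefore
\begin{equation}\label{eq:order}
\frac1N\ord_C(\varphi^*\omega)\ge\frac{\ord_Cs_1}{m_1}+\frac{\ord_Cs_2}{m_2}-1 .
\end{equation}
By \eqref{eq:contact}, each nonzero fraction on the right is at least $1/m_f(C)$. At least one is nonzero, and both are if $\varphi$ contracts $C$.

Write $\frac1N\dv(\varphi^*\omega)=G-\gamma D$, where $G$ does not involve $D$. By \eqref{eq:order}, the divisor $G$ is effective and $\gamma\le\frac12$. Taking degrees, we get
\[
0\le\deg G=8\gamma-3\le1 .
\]
In particular $\gamma>0$. Applying \eqref{eq:order} to $C=D$, we see that $D$ is not contracted. So $\Gamma$ is a curve on $Z$, and $0>-\gamma\ge t/m_\Delta(\Gamma)-1$. That is,
\begin{equation}\label{eq:big}
m_\Delta(\Gamma)>t .
\end{equation}
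Every contracted curve has coefficient at least one in $G$. So $\varphi$ contracts at most one curve, and that curve is a line. Our sixteen points are not collinear, so one of them, say $q$, lies on no contracted curve.

Step 4 (Compare $Z$ with $Z_0$): Put $q_0=\varphi_0(q)$. Let $s_1,s_2$ now be local parameters of $Z_0$ at $q_0$ with $\Gamma=\{s_1=0\}$. By admissibility, there are local parameters $\xi,\eta$ at $q$ such that
\[
\varphi_0^*s_1=(\text{unit})\cdot\xi^t,\qquad\varphi_0^*s_2=\eta .
\]
So $q$ is isolated in its fiber, and every curve through $q_0$ is dominated by a curve through $q$. Hence $q_0$ lies in the complement $U$ of the curves contracted by $Z_0\dashrightarrow Z$.

Take a common resolution $\sigma:W\to Z_0$, $\pi:W\to Z$. A $\pi$-exceptional curve meeting $\sigma^{-1}(U)$ is $\sigma$-exceptional. As the fibers of $\pi$ are connected, $\sigma^{-1}(U)$ is a union of fibers of $\pi$, each of which is contracted by $\sigma$. Thus an open subset of $Z$ is proper and birational over $U$, and is obtained from $U$ by point blowups.

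Step 5 (Conclusion): Let $q'\in Z$ be the point of $\Gamma$ over $q_0$. By Step 4, there is $j\ge0$ such that $s_1/s_2^j$ and $s_2$ are local parameters at $q'$, the first being an equation of $\Gamma$.

Let $v$ be the monomial valuation at $q$ with $v(\xi)=j+1$ and $v(\eta)=t$. Then $v(s_1/s_2^j)=v(s_2)=t$. So $v$ is centered at $q'$ and has order $t$ on $\Gamma\subset Z$. It is a positive integer multiple of some $\ord_E$, and $m_f(E)=1$ because $E$ is centered at $q$. By \eqref{eq:contact}, we get $m_\Delta(\Gamma)\le\ord_E(\Gamma)\le t$. This contradicts \eqref{eq:big}.
\end{proof}

\begin{remark}
If $g$ has connected fibers, then $K'=K$ in Step 2, and we may take $Z_0=\PP^2$. In that case (F4) is not needed, and the proof applies to $\alpha=1$.
\end{remark}

\section{Birational classification of orbifold surfaces}\label{sec:surfaces}

\subsection{Minimal orbifolds}
Fix a smooth projective surface $Y_0$. An \emph{infinitely near point} $q$ is a point of $Y_0$, or a point on the last exceptional curve of a chain of blowups, each centered on the exceptional curve of the previous one. We write $Y_q$ for the surface containing $q$, and $E_q$ for the divisor obtained by blowing up $q$. We write $q'\le q$ if $q'$ is $q$ or one of the centers in the chain.

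Smooth projective surfaces with a birational morphism to $Y_0$ correspond to finite downward closed sets $T$ of such points. We denote them by $Y_T$. The closed points of $Y_T$ are the minimal elements $q$ of the complement of $T$, and $Y_T\to Y_q$ is an isomorphism over a neighborhood of $q$.

\begin{definition}
Let $T$ be a downward closed set, possibly infinite. Let $m$ assign multiplicities to the curves of $Y_0$ and to the $E_r$ with $r\in T$. A point $q\in T$ is \emph{removable} if:
\begin{enumerate}
\item[(a)] the curves of $Y_q$ with $m>1$ have simple normal crossings at $q$;
\item[(b)] $m(E_r)\cdot\ord_{E_r}(C)\ge m(C)$ for all $r\in T$ with $r\ge q$ and all curves $C\subset Y_q$ through $q$.
\end{enumerate}
Let $T^{\ess}$ be the set of $q\in T$ such that no $q'\le q$ is removable.
\end{definition}

\begin{proposition}\label{prop:minimal}
Let $(Y_T,\Delta)$ be a smooth orbifold, and let $\Delta^{\ess}$ be the pushforward of $\Delta$ to $Y_{T^{\ess}}$.
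\begin{enumerate}
\item The map $(Y_T,\Delta)\to(Y_{T^{\ess}},\Delta^{\ess})$ is an elementary morphism of smooth orbifolds.
\item If $(Y_{T'},\Delta')\to(Y_T,\Delta)$ is an elementary morphism of smooth orbifolds over $Y_0$, then $T'^{\ess}=T^{\ess}$ and $\Delta'^{\ess}=\Delta^{\ess}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A closed point of $Y_{T^{\ess}}$ either lies outside $T$ or is removable. In the first case the map is an isomorphism over it. In the second case (a) and (b) are the required conditions.

(2) The minimal elements of $T'\setminus T$ are removable, because the morphism is elementary and its target is smooth. It remains to see that a point $q\in T$ is removable for $T$ if and only if it is removable for $T'$. Condition (a) is the same for both, and (b) for $T'$ implies (b) for $T$.

Assume (b) for $T$. Let $r\in T'\setminus T$ with $r\ge q$, and let $C\subset Y_q$ pass through $q$. The pullback of $C$ to $Y_T$ has a component $C'$, with coefficient $a\ge1$, containing the center of $E_r$. This center lies over $q$, so $C'$ is the strict transform of $C$ or some $E_{r'}$ with $q\le r'\in T$. In either case $a\,m(C')\ge m(C)$. Hence
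\[
m(E_r)\ord_{E_r}(C)\ge a\,m(E_r)\ord_{E_r}(C')\ge a\,m(C')\ge m(C).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:minimal}
Let $(V,\Delta)$ be a smooth orbifold surface which is of general type or has $\kappa(V)\ge0$. Then its birational class has a unique member that receives an elementary morphism from every member.
\end{corollary}

\begin{proof}
Smooth Moishezon surfaces are projective. By Proposition \ref{prop:minimal}, it suffices to find a surface $Y_0$ to which all terms of all zigzags map. If $\kappa(V)\ge0$, take the minimal model of $V$.

If $(V,\Delta)$ is of general type, all terms have the same ring $R$, by (F1). By the log minimal model program and log abundance for surfaces \cite{Fu,KM}, this ring is finitely generated, and each term has a birational morphism to $\Proj R$. Take $Y_0$ to be the minimal resolution of $\Proj R$.

Two members with the stated property have the same Picard number, so an elementary morphism between them is an isomorphism.
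\end{proof}

\begin{example}
Let $D$ be an irreducible curve on an abelian surface $Y_0$ whose only singularity is an ordinary cusp $q_0$. For $j\ge1$, let $Y_j$ be the blowup of $Y_{j-1}$ at $q_{j-1}$, and let $q_j$ be the point over $q_0$ on the strict transform $D_j$.

The orbifolds $(Y_j,\frac12D_j)$ with $j\ge1$ are smooth. They map to $(Y_0,\frac12D)$ by elementary morphisms, since $\ord_E(D)\ge2$ for all $E$ centered at $q_0$. The point $q_0$ violates (a), and each $q_i$ with $1\le i<j$ violates (b) for $r=q_i$. So these orbifolds are minimal, and no two are birationally equivalent. Thus the smooth models of a singular orbifold need not be joined through smooth orbifolds; compare \cite[\S 9]{AC}.
\end{example}

\subsection{The stabilization criterion}
Let $f$ be as in Theorem \ref{thm:surfaces}. Let $Y_0$ be the minimal model of $Y$ if $\kappa(Y)\ge0$, and the minimal resolution of $\Proj R_f$ otherwise. Take $T$ to be the set of all infinitely near points, take $m=m_f$, and put $B_f=T^{\ess}$.

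Every model of $Y$ is dominated by one on which the orbifold base is smooth. Indeed, it suffices to make the preimage of the set of critical values of $f$ a simple normal crossings divisor.

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
We show that both conditions are equivalent to the finiteness of $B_f$.

If $B_f$ is finite, then every closed point of $Y_{B_f}$ is removable. By (a), the orbifold $(Y_{B_f},\Delta_f)$ is smooth. Every divisor centered at a point $q$ is some $E_r$ with $r\ge q$. So (b) and Lemma \ref{lem:valuative}(2) show that any smooth model of $X$ mapping to $Y_{B_f}$ does so by an orbifold morphism.

Next, suppose that $(X',0)\to(Y',\Delta_f)$ is an orbifold morphism of smooth orbifolds. By the same lemma, $(Y'',\Delta_f)\to(Y',\Delta_f)$ is elementary for all $Y''$ dominating $Y'$. So $f$ has eventually constant base.

Finally, suppose that $B_f$ is infinite, and fix $k$. Choose a finite downward closed subset $B\subset B_f$ with at least $k$ elements. For each $q\in B$ violating (b), choose a point $r$ for which the inequality fails. Let $T_k$ be a finite downward closed set containing $B$ and these points. By (F2), we may enlarge it so that $R(Y_T,\Delta_f)=R_f$ for all finite downward closed $T\supset T_k$.

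For any such $T$ with $(Y_T,\Delta_f)$ smooth, we have $B\subset T^{\ess}$. By Proposition \ref{prop:minimal} and the proof of Corollary \ref{cor:minimal}, every member of the class of $(Y_T,\Delta_f)$ dominates $Y_B$. It therefore has Picard number greater than $k$. As $k$ was arbitrary, the base is not eventually constant, and the last assertion follows.
\end{proof}

\subsection{Quotients of products}
Let $Y$ be a minimal surface with $\kappa(Y)\ge0$. Let $L/\C(Y)$ be a finite Galois extension, with group $G$, whose branch divisor on $Y$ has simple normal crossings. Let $S$ be an equivariant resolution of the normalization of $Y$ in $L$, and let $M$ be a smooth projective variety with a free $G$-action. Consider the fibration
\[
f:X=(S\times M)/G\longrightarrow Y .
\]
At a node $q$ of the branch divisor, local monodromy gives a homomorphism $\Z^2\to G$. We denote its kernel by $\Lambda_q$.

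\begin{theorem}\label{thm:lattice}
The fibration $f$ has eventually constant base if and only if each $\Lambda_q$ is a positive integer multiple of one of the lattices
\[
m_1\Z\oplus m_2\Z,\qquad\{(a,b)\mid a\equiv b\bmod n\},\qquad\{(a,b)\mid a+b\equiv0\bmod 3\}.
\]
\end{theorem}

For instance, the criterion fails for $L=\C(Y)(h^{1/n})$ with $n\ge4$ and $\dv(h)=D_1+D_2-nH$, if $D_1$ and $D_2$ are smooth ample curves meeting transversally. So even an \'etale quotient of the product of a surface and an elliptic curve can answer Campana's question negatively, for equivalence through smooth orbifolds. The combinatorics here is that of Abhyankar's counterexamples to simultaneous resolution for cyclic covers of degree greater than three \cite{Abh}.

Let $\Lambda\subset\Z^2$ have finite index. Call the cone spanned by a basis $u,v$ of $\Z^2$ \emph{split} if $\Lambda=(\Lambda\cap\Z u)\oplus(\Lambda\cap\Z v)$. The theorem reduces to the following statement about fans.

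\begin{lemma}\label{lem:farey}
Start with the positive quadrant, and repeatedly subdivide every non-split cone $\langle u,v\rangle$ along $u+v$. This process terminates if and only if $\Lambda$ is as in Theorem \ref{thm:lattice}.
\end{lemma}

\begin{proof}
Scaling $\Lambda$ does not change which cones are split, so we may assume that $\Z^2/\Lambda\cong\Z/n$. Label each primitive vector by its class. A cone with labels $(\alpha,\beta)$ is split if and only if $\Z/n=\langle\alpha\rangle\oplus\langle\beta\rangle$. Let $(\alpha,\beta)$ be the labels of the quadrant. We must show that the process terminates if and only if the quadrant is split, or $\beta=-\alpha$, or $\beta=\alpha$ and $n=3$.

If $\beta=-\alpha$, one subdivision gives the split cones $(\alpha,0)$ and $(0,\beta)$. If $\beta=\alpha$ and $n=3$, one subdivision gives two cones of the preceding kind.

Conversely, suppose that the process terminates on a non-split cone. Let $\alpha=\gamma_0,\gamma_1,\dots,\gamma_l=\beta$ be the labels of the final fan, in order. A subgroup of a cyclic group has at most one complement, so $\langle\gamma_{i-1}\rangle=\langle\gamma_{i+1}\rangle$. As the fan is regular, $\gamma_{i-1}+\gamma_{i+1}$ also lies in $\langle\gamma_i\rangle$. Hence $\gamma_{i+1}=-\gamma_{i-1}$.

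If $l$ were odd, the original cone would be split. So $\beta=\pm\alpha$, and $\alpha$ generates $\Z/n$. If $\beta=\alpha\ne-\alpha$, the first subdivision produces the non-split cone $(\alpha,2\alpha)$. The same argument applied to it gives $2\alpha=\pm\alpha$, so $n=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
We first check that $m_f(E)$ is the ramification index $e$ of $E$ in $L$. Since $S\times M\to X$ is \'etale, every divisor over $\C(X)$ is unramified in $\C(S\times M)\supset L$. So $e$ divides $m_f(E)$. Conversely, let $E'$ be a divisor over $L$ lying above $E$. Then $E'\times M$ has index $e$ over $\C(Y)$, which gives $m_f(E)\le e$.

At any infinitely near point $q$, choose parameters $x,y$ with the branch locus locally contained in $xy=0$. Let $\Lambda$ be the kernel of the local monodromy. Condition (a) holds at $q$. For $E$ centered at $q$, a small loop around $E$ has class $c(E)=(\ord_Ex,\ord_Ey)$. So $m_f(E)$ is the least $t\ge1$ with $t\,c(E)\in\Lambda$.

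Let $m_1,m_2$ be the multiplicities of the coordinate curves. Monomial valuations realize all primitive vectors with positive entries. Hence (b) says that $a\ge m_1$ and $b\ge m_2$ for all $(a,b)\in\Lambda$ with $a,b>0$. This holds if $\Lambda=m_1\Z\oplus m_2\Z$. Otherwise, reduction modulo $m_1\Z\oplus m_2\Z$ gives a vector of $\Lambda$ with $0<a<m_1$ and $0<b<m_2$, and (b) fails.

So $q$ is removable exactly when its quadrant is split. This is automatic unless $q$ is a node of the branch locus. Thus $B_f$ is the set of cones subdivided in Lemma \ref{lem:farey}, taken over the finitely many nodes on $Y$. The result follows from the proof of Theorem \ref{thm:surfaces}.
\end{proof}

\section{The Kobayashi pseudodistance of the orbifold base}\label{sec:kobayashi}

An \emph{orbifold disc} in a smooth orbifold $(Y,\Delta)$ is a holomorphic disc, not contained in the support of $\Delta$, which meets each component $C$ of $\Delta$ only with contact order at least $m_\Delta(C)$. The pseudodistance $d_{(Y,\Delta)}$ is the largest one for which all orbifold discs are distance decreasing. Campana's conjectures predict that the Kobayashi pseudodistance $d_X$ is the pullback of $d_{(Y,\Delta_f)}$ under the core $f$; see \cite{Ca04} and \cite[\S 1]{Ro}.

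A divisor of multiplicity two permits all contact orders at least two, whereas discs coming from $X$ may have only even ones. Rousseau \cite{Ro} showed that these two conditions can give different pseudodistances on an orbifold surface. We show that the discrepancy occurs for a core and persists on all models. This concerns the exact formula only, and not the predicted generic nondegeneracy.

\begin{theorem}\label{thm:kobayashi}
There is a smooth projective threefold $X$, with core $f:X\to Y$, such that:
\begin{enumerate}
\item $d_X(x,x')>0$ whenever $f(x)\ne f(x')$.
\item Every smooth projective model $Y'$ of $Y$ maps to $Y$, and $d_{(Y',\Delta_f)}$ vanishes on some pair of distinct points at which $Y'\to Y$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Step 1 (Construct $X$): Let $A$ be the elliptic curve $v^2=(u-1)(u-2)(u-3)(u-4)$, and put $\phi=u^3:A\to\PP^1$. All zeros of $\phi$ are triple, and every fiber of $\phi$ contains a point of odd multiplicity. Let $\psi:C\to\PP^1$ be a double cover of genus two, unramified over the critical values of $\phi$.

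The curve $D=\{\phi=\psi\}$ in $Y=A\times C$ is smooth. Its class is divisible by two in $\Pic(Y)$, because $\phi$ and $\psi$ have even degree. Let $S\to Y$ be a double cover branched along $D$. Put $X=(S\times M)/(\Z/2)$, where $\Z/2$ acts on an elliptic curve $M$ by a nontrivial translation. The fibration $f:X\to Y$ is flat, hence neat. It has elliptic fibers and orbifold base $(Y,\frac12D)$, with $K_Y+\frac12D$ ample. So $f$ is the core.

Each fiber of $S\to C$ is irreducible, and its normalization is a ramified double cover of $A$. Hence $S$ contains no entire curve, and it is hyperbolic by Brody's theorem. The Kobayashi pseudodistance of an \'etale quotient is the infimum of the pseudodistances between lifts \cite{Ko}. This proves (1).

Step 2 (Construct large orbifold discs): The surface $Y$ contains no rational curves. So $Y'\to Y$ is a morphism, and it is an isomorphism outside a finite set $\Sigma\subset Y$. Choose $c\in C$ with $\psi(c)=0$, so that $\psi$ is a coordinate near $c$. Write $\tau\mapsto[\tau]$ for the universal cover $\C\to A$, and view $\phi$ as a function on $\C$. Choose $a,a'\in\C$ such that $([a],c)$ and $([a'],c)$ are distinct points outside $D\cup\Sigma$.

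Fix a large closed disc $|\tau|\le\rho$ with no zero of $\phi$ on its boundary. Let $\tau_i$ be the zeros of $\phi$ in it, and let $\sigma_l$ be its other points with $([\sigma_l],c)\in\Sigma$. For small $\varepsilon\ne0$, let $\theta_\varepsilon$ be the Hermite interpolation polynomial which has the same $2$-jet as $\phi$ at each $\tau_i+\varepsilon$, takes the value $\varepsilon$ at each $\sigma_l$, and vanishes at $a$ and $a'$. As $\varepsilon\to0$, the nodes stay distinct and the data tend to zero. So $\theta_\varepsilon\to0$ uniformly on the disc, and we may consider
\[
\tau\longmapsto\bigl([\tau],\ \psi^{-1}(\theta_\varepsilon(\tau))\bigr),
\]
using the branch of $\psi^{-1}$ through $c$.

This disc meets $D$ where $\phi=\theta_\varepsilon$. For small $\varepsilon$, this happens only near the $\tau_i$. By Rouch\'e's theorem there are exactly three solutions near each $\tau_i$, so the only one is $\tau_i+\varepsilon$, with multiplicity three. In particular $\theta_\varepsilon(\tau_i)\ne0$. As $\theta_\varepsilon(\sigma_l)\ne0$ too, the disc avoids $\Sigma$ for small $\varepsilon$.

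It therefore lifts to an orbifold disc in $(Y',\Delta_f)$ sending $a$ and $a'$ to the two chosen points. Letting $\rho\to\infty$ proves (2).
\end{proof}

\end{document}
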